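\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Mat}{\mathsf{Mat}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\newcommand{\sHom}{\mathit{Hom}}
\newcommand{\sExt}{\mathit{Ext}}
\newcommand{\sEnd}{\mathit{End}}
\newcommand{\md}{\text{-}\mathsf{mod}}
\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
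\newcommand{\YY}{\mathbb{Y}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kD}{\mathcal{D}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kG}{\mathcal{G}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\lar}{\longrightarrow}

\title{Tilting bundles on non-commutative projective curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a non-commutative projective curve, with arbitrary singularities and nilpotents, is resolved by a finite dimensional algebra precisely when it is rational. We also find all non-commutative nodal curves which carry a tilting bundle. In the tame case, we decide which of them are derived equivalent to a finite dimensional algebra.
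\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
Let $\kk$ be an algebraically closed field. Suppose for a moment that $\mathsf{char}(\kk)\ne 2$, and let $G=\mathbb{Z}_2$ act on the nodal cubic $E=V\bigl(zy^2-x^2(x-z)\bigr)$ by changing the sign of $y$. Burban and Drozd \cite{BD} realized $D^b\bigl(\Coh^G(E)\bigr)$ as a localization of the derived category of a degenerate tubular algebra. This is an instance of their main theorem. To a tame non-commutative nodal curve $\XX=\XX(\vec p,\vec q,\approx)$, and more generally to any rational projective nodal curve, it attaches a commutative diagram
\begin{equation}\label{E:Main}
\begin{array}{c}
\xymatrix{
 & D^b\bigl(\Coh(\widetilde\XX)\bigr)\ar[ld]_{\nu_*}\ar[d]^-{\widetilde\sE} & \\
D^b\bigl(\Coh(\XX)\bigr) & D^b\bigl(\Coh(\YY)\bigr)\ar@{->>}[l]_-{\sP}\ar[r]^-{\sT} & D^b(\Lambda\md)\\
 & \Perf(\XX)\ar[u]_-{\sE}\ar[lu]^-{\sI} &
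}
\end{array}
\end{equation}
Here $\widetilde\XX$ is the hereditary cover of $\XX$, $\YY$ is its Auslander curve and $\Lambda$ is a finite dimensional algebra. The functor $\sT$ is an equivalence, $\sE$ and $\widetilde\sE$ are fully faithful, $\sP$ is a Verdier localization, $\sI$ is the inclusion and $\nu_*$ is the restriction of scalars.

\smallskip
\noindent
\textbf{Question}. For which curves $\XX$ does a diagram of this kind exist? When is $\YY$ superfluous, in the sense that $\XX$ itself is derived equivalent to a finite dimensional algebra?

\smallskip
\noindent
From now on, the characteristic of $\kk$ is arbitrary. By a \emph{non-commutative projective curve} we mean a pair $\XX=(X,\kA)$, where $X$ is a one-dimensional projective $\kk$-scheme and $\kA$ is \emph{any} coherent $\kO_X$-algebra with support $X$. Nilpotent ideals and torsion are allowed. We call $\XX$ \emph{rational} if, for every non-closed point $\eta\in X$, the center of each simple quotient of $\kA_\eta$ is a rational function field over $\kk$. A \emph{vector bundle} on $\XX$ is a locally projective coherent left $\kA$-module. Our first result answers the first half of the question.

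\smallskip
\noindent
\textbf{Theorem A} (see Theorem \ref{T:Resolution}). A non-commutative projective curve $\XX$ fits into a diagram \eqref{E:Main} if and only if it is rational. In this case one can take $\YY=(X,\kB)$ of finite global dimension, with $\kA\cong e\kB e$ for an idempotent $e$, in such a way that $\sT$ is given by a tilting \emph{vector bundle} and $\Lambda$ is quasi-hereditary. For $\widetilde\XX$ one can take any hereditary model of $\XX$ (see Subsection \ref{SS:Hereditary}).

\smallskip
\noindent
The closest earlier result is due to Burban, Drozd and Gavran \cite{BDG1,BDG2}. Extending \cite{BD11}, they resolved every \emph{reduced} rational curve by a quasi-hereditary algebra, using a tilting complex. Kuznetsov and Lunts \cite{KL} resolved non-reduced commutative schemes in characteristic zero by gluing differential graded categories. For commutative curves, the necessity of rationality was shown by Wei \cite{Wei}. The new points in Theorem A are that $\kA$ need not be reduced and that the tilting object is a vector bundle.

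\smallskip
\noindent
We turn to the second half of the question. In Theorem \ref{T:Criterion} we prove that $\XX$ has a tilting bundle if and only if each of its subcurves has a non-zero vector bundle without self-extensions. For nodal curves this can be made explicit. Such a curve is described by a smooth projective curve $\tX$, a non-empty finite set $\Pi_x$ for each closed point $x\in\tX$, and a relation $\approx$ on $\bigsqcup_x\Pi_x$. Distinct elements $\omega\approx\omega'$ are called \emph{tied}. Define the \emph{accessible} points of $\tX$ recursively by two rules.
\begin{itemize}
\item If some element of $\Pi_x$ is not tied, then $x$ is accessible.
\item If an element of $\Pi_x$ is tied to an element of $\Pi_y$, and all points $z\ne y$ of the component of $y$ are accessible, then $x$ is accessible.
\end{itemize}

\smallskip
\noindent
\textbf{Theorem B} (see Theorem \ref{T:Nodal}). A non-commutative projective nodal curve, tame or wild, has a tilting bundle if and only if it is rational and all points of $\tX$ are accessible.

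\smallskip
\noindent
\textbf{Example}. For a commutative nodal curve, all points are accessible exactly when the dual graph is a forest. If $\tX=\PP^1$, the condition says that at most one set $\Pi_x$ consists of tied elements only, and that such a set contains two elements tied to each other.

\smallskip
\noindent
For the tame curves of \cite{BD}, the answer covers all derived equivalences. Call a datum $(\vec p,\vec q,\approx)$ \emph{closed} if $\vec q$ is void and all elements over the two marked points of each component are tied. Cycles of projective lines and their stacky versions are of this kind.

\smallskip
\noindent
\textbf{Theorem C} (see Theorem \ref{T:Tame}). Let $\XX=\XX(\vec p,\vec q,\approx)$ be connected. If the datum is not closed, then $\XX$ has a tilting bundle, so that $D^b\bigl(\Coh(\XX)\bigr)\simeq D^b(\Lambda\md)$ for a finite dimensional algebra $\Lambda$. If the datum is closed, no such equivalence exists.

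\smallskip
\noindent
In particular, the category $D^b\bigl(\Coh^G(E)\bigr)$ we started with is itself the derived category of a finite dimensional algebra. Tilting objects were known before for weighted projective lines \cite{GL}, for chains and trees of projective lines \cite{Burban,KPS}, and for Auslander curves and Zhelobenko cycles \cite{BD}. The obstruction for commutative nodal curves other than trees is found in \cite{KPS}. For commutative curves with $H^1(\kO_X)=0$, see \cite{VdB,Tomonaga}.

\smallskip
\noindent
Outside the tame class, a nodal curve can have a tilting complex and no tilting bundle; see Example \ref{Ex:Wild}. We do not classify the wild nodal curves which have a tilting complex.

\section{Generalities on non-commutative curves}

\subsection{Vector bundles and tilting complexes}
Choose a finite morphism $X\to\PP^1$. Replacing $\kA$ by its direct image changes neither $\Coh(\XX)$ nor the vector bundles. So, until the end of Section \ref{S:Rigid}, we work with coherent algebras on $\PP^1$. We write $\kO$ for $\kO_{\PP^1}$, $K$ for its function field and $F_K$ for the generic stalk of a sheaf $F$. Modules are coherent left modules and ideals are two-sided, unless stated otherwise. The symbols $\sHom$, $\sEnd$ and $\sExt$ denote sheaves. The local-to-global spectral sequence reduces to exact sequences
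\begin{equation}\label{E:LocalGlobal}
0\lar H^1\bigl(\sExt^{p-1}(F,F')\bigr)\lar\Ext^p(F,F')\lar H^0\bigl(\sExt^p(F,F')\bigr)\lar 0.
\end{equation}
A module $P$ is a vector bundle if and only if $\sExt^1(P,S)=0$, or equivalently $\Ext^1(P,S)=0$, for all simple modules $S$. In this case $\Ext^p(P,-)=0$ for $p\ge 2$. The functor $\Ext^1(P,-)$ is then right exact, and it vanishes on modules of finite length.

\smallskip
\noindent
A vector bundle $P$ is \emph{rigid} if $\Ext^1(P,P)=0$. For any ideal $\kJ$ we have
\begin{equation}\label{E:Restriction}
\Ext^1_{\kA/\kJ}(P/\kJ P,P/\kJ P)\cong\Ext^1_\kA(P,P/\kJ P).
\end{equation}
Hence a rigid bundle remains rigid modulo any ideal.

\smallskip
\noindent
A \emph{tilting complex} is an object $T$ which generates $\Perf(\XX)$ as a thick subcategory and satisfies $\Hom(T,T[p])=0$ for $p\ne0$. The perfect complexes are the compact objects of the derived category of quasi-coherent $\kA$-modules \cite{BDG2}. Each of them is isomorphic to a bounded complex of vector bundles. Since $\kO\oplus\kO(1)$ is a compact generator on $\PP^1$, the bundle $\kA\oplus\kA(1)$ generates $\Perf(\XX)$. The next lemma is standard.

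\begin{lemma}\label{L:Tilting}
If $T$ is a tilting complex and $\Lambda=\End(T)^\circ$, then $D^b\bigl(\Coh(\XX)\bigr)\simeq D^b(\Lambda\md)$. Conversely, under any exact equivalence of this form, with $\Lambda$ finite dimensional, the module $\Lambda$ corresponds to a perfect complex.
\end{lemma}

\begin{proof}
By Keller's theorem \cite{Keller}, $\mathsf{RHom}(T,-)$ is an equivalence of the unbounded derived categories. By Beilinson's equivalence for $\PP^1$, a complex $F$ lies in $D^b\bigl(\Coh(\XX)\bigr)$ if and only if $\bigoplus_p\Hom(P,F[p])$ is finite dimensional for $P=\kA\oplus\kA(1)$. We may replace $P$ by $T$ here, and the first claim follows.

If $T'$ corresponds to $\Lambda$, then $\Hom(T',S[p])=0$ for each simple module $S$ and $p\gg0$. So the minimal projective resolutions of all completed stalks of $T'$ are bounded, and $T'$ is perfect.
\end{proof}

\subsection{Patching}
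We use Milnor's theorem \cite[\S2]{Milnor} in the following form. Let $\kA=\kA_1\times_{\kA_0}\kA_2$, where $\kA_1\to\kA_0$ is surjective. Then, over any open set, the category of vector bundles over $\kA$ is equivalent to the category of pairs of vector bundles over $\kA_1$ and $\kA_2$, together with an isomorphism of the induced bundles over $\kA_0$. In particular, bundles over $\kA/\kI$ and $\kA/\kJ$ which agree modulo $\kI+\kJ$ come from a bundle over $\kA/(\kI\cap\kJ)$.

\begin{lemma}\label{L:EasyLift}
If an ideal $\kJ$ is nilpotent or has finite length, then every vector bundle over $\kA/\kJ$ lifts to a vector bundle over $\kA$.
\end{lemma}

\begin{proof}
In the nilpotent case, lift the bundle on the two standard affine charts, and then lift the gluing isomorphism. In the other case, let $\mathfrak d\subset\kO$ be a non-zero ideal annihilating the torsion of $\kA$. Then $\mathfrak d\kA$ is torsion free, so $\kJ\cap\mathfrak d\kA=0$. Projective modules lift along the surjection of finite dimensional algebras $\kA/\mathfrak d\kA\to\kA/(\kJ+\mathfrak d\kA)$, by taking projective covers. It remains to patch.
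\end{proof}

\subsection{Hereditary models}\label{SS:Hereditary}
Put $R=\rad(\kA_K)$. By Tsen's theorem, $\kA_K/R\cong\prod_i\Mat_{n_i}(K_i)$ for some function fields $K_i$. The curve $\XX$ is rational if and only if all $K_i$ are. A \emph{hereditary model} $\widetilde\XX$ of $\XX$ is given by a sheaf of hereditary orders $\kH\subset\kA_K/R$ containing the image of $\kA$. One exists, because every order is contained in a maximal one. The hereditary cover of a nodal curve is another example.

\smallskip
\noindent
The sheaf $\kH$ is a product of orders in the algebras $\Mat_{n_i}(K_i)$, and torsion free modules over it are locally projective \cite{Reiner}. If $\XX$ is rational, each factor is Morita equivalent to a weighted projective line. By Geigle and Lenzing \cite[Proposition 4.1]{GL}, it then has a full strong exceptional sequence of vector bundles; see also \cite[Subsections 4.2 and 5.1]{BD}.

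\section{Resolutions of rational non-commutative curves}

\noindent
We fix a curve $\XX$ and a hereditary model, given by $\kH$. The resolution will be an algebra of maps between the members of a chain of ideals. This idea goes back to Auslander \cite{Auslander}; other versions of it appear in \cite{Iyama,KL,BDG2}.

\subsection{A chain of ideals}

\begin{lemma}
There is a coherent subalgebra $\kA'\subset\kA_K$ which contains the image of $\kA$ and maps onto $\kH$.
\end{lemma}

\begin{proof}
Choose a coherent $\kO$-submodule $\kV\subset\kA_K$ which contains the image of $\kA$ and maps onto $\kH$. Since $1\in\kV$, we have $\kV^2=\kV+\kW$, where $\kW=\kV^2\cap R$. Put $\kA'=\sum_{j\ge0}\kV(\kW\kV)^j$. This sum is finite, as $R$ is nilpotent. It is closed under multiplication, as $\kV^2\subset\kV+\kV\kW\kV$.
\end{proof}

\noindent
Choose an effective divisor $Z_0$ such that $\kO(-Z_0)$ annihilates the kernel and the cokernel of $\kA\to\kA'$, and put $Z=2Z_0$. The ideal $\kO(-Z_0)\kA$ is torsion free. It therefore embeds into $\kA'$, and its image contains $\kA'(-Z)$. This identifies the $\kA$-bimodule $\kA'(-Z)$ with an ideal of finite colength in $\kA$. Hence there is a chain of ideals
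$$
\kA=\kM_0\supset\kM_1\supset\dots\supset\kM_s=\kA'(-Z)\supset\dots\supset\kM_m\supset\kM_{m+1}=0
$$
with the following properties.
\begin{itemize}
\item For $i<s$, the quotient $\kM_i/\kM_{i+1}$ is a simple $\kA$-bimodule of finite length.
\item $\kM_{s+j}=(\kA'\cap R^j)(-Z)$ for $j\ge0$. Thus $\kM_i/\kM_{i+1}$ is a torsion free $\kH$-bimodule for $i\ge s$, and $\kM_s/\kM_{s+1}=\kH(-Z)$.
\end{itemize}

\subsection{The algebra of the chain}
We write maps between the left modules $\kM_j$ on the right. For $j\le s$, let $\kE_j$ be the sheaf of $\kA$-linear endomorphisms of $\kM_j$ which preserve $\kM_t$ for all $t\ge j$. For $j\ge s$, let $\kE_j$ be the image of $\kA'$ acting on $\kM_j$ by right multiplication. The two definitions of $\kE_s$ agree. Indeed, an endomorphism of $\kA'(-Z)$ is generically the right multiplication by an element of $\kA_K$, and this element must lie in $\kA'$. So restriction maps $\kE_j$ to $\kE_t$ whenever $j\le t$. Put
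$$
\kB_{ji}=\bigl\{f\in\kE_j\,\big|\,\kM_jf\subset\kM_i\bigr\},
$$
and view its sections as maps $\kM_j\to\kM_i$.

\smallskip
\noindent
Let $f\in\kB_{ji}$ and $g\in\kB_{il}$. For $t\ge j$ we have $\kM_tfg\subset\kM_{\max(t,i)}\,g\subset\kM_t$. If $j\ge s$, then both $f$ and the restriction of $g$ to $\kM_{\max(i,j)}$ are locally multiplications by sections of $\kA'$. Hence $fg\in\kB_{jl}$ in all cases. We get a coherent algebra
$$
\kB=(\kB_{ji})_{0\le j,i\le m}
$$
with diagonal idempotents $e_0,\dots,e_m$, and $e_0\kB e_0=\kA$. The structure sheaf of the original scheme $X$ acts on all $\kM_j$, and this action is central in $\kB$. So $\kB$ defines a curve $\YY=(X,\kB)$.

\smallskip
\noindent
Put $e_{m+1}=0$. The inclusions $\kM_{i+1}\subset\kM_i$ give exact sequences of $\kB$-modules
\begin{equation}\label{E:Delta}
0\lar\kB e_{i+1}\lar\kB e_i\lar\Delta_i\lar0 \qquad (0\le i\le m).
\end{equation}
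The sheaf $e_j\Delta_i=\kB_{ji}/\kB_{j,i+1}$ embeds into $\sHom_\kA(\kM_j,\kM_i/\kM_{i+1})$, and it vanishes for $j>i$. In particular, $\kD_i:=e_i\Delta_i$ is the quotient of $\kE_i$ which acts faithfully on $\kM_i/\kM_{i+1}$, and $\Delta_i$ is a $\kB$-$\kD_i$-bimodule.

\begin{lemma}\label{L:Strata}
For $i<s$, the algebra $\kD_i$ is finite dimensional and semisimple. For $i\ge s$, it is a direct factor of $\kH$, and $\kD_s=\kH$. All functors $\sF_i=\Delta_i\otimes_{\kD_i}-$ are exact.
\end{lemma}

\begin{proof}
Let $i<s$. The algebra $\kD_i$ contains the right multiplications by $\kA$ and commutes with the left ones. So $(\kM_i/\kM_{i+1})\rad(\kD_i)$ is a proper subbimodule of a simple bimodule. It is zero, whence $\rad(\kD_i)=0$.

For $i\ge s$, the algebra $\kD_i$ is a torsion free quotient of $\kH$, hence a direct factor. For $i=s$, the action of $\kH$ on $\kH(-Z)$ is faithful. Finally, $\Delta_i$ is torsion free for $i\ge s$, so it is locally projective as a right $\kD_i$-module.
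\end{proof}

\begin{proposition}\label{P:SOD}
The following statements hold.
\begin{enumerate}
\item If $V$ is a vector bundle over $\kD_i$, then $\sF_iV$ has local projective dimension at most one.
\item The functors $\sF_i\colon D^b\bigl(\Coh(\kD_i)\bigr)\to D^b\bigl(\Coh(\YY)\bigr)$ are fully faithful. For $l<i$, there are no non-zero morphisms from the image of $\sF_i$ to the image of $\sF_l$.
\item These images generate $D^b\bigl(\Coh(\YY)\bigr)$, and $\Coh(\YY)$ has finite global dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
Locally, $\sF_iV$ is a direct summand of a power of $\Delta_i$. So (1) follows from \eqref{E:Delta}.

Let $\sC_i$ be the Serre subcategory of those $\kB$-modules $F$ for which $e_jF=0$ for all $j>i$. The functor $\sF_i$ takes values in $\sC_i$, and $e_i\sF_i$ is the identity. For $F\in\sC_i$, the sequence \eqref{E:Delta} gives $\sHom(\Delta_i,F)=e_iF$ and $\sExt^p(\Delta_i,F)=0$ for $p>0$. In particular, $e_iF$ is a $\kD_i$-module. By adjunction and \eqref{E:LocalGlobal},
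$$
\Ext^p_\kB(\sF_iV,F)\cong\Ext^p_{\kD_i}(V,e_iF)
$$
for all vector bundles $V$ and all $p$. Vector bundles generate $D^b\bigl(\Coh(\kD_i)\bigr)$ by Lemma \ref{L:Strata}, so we get (2).

For $F\in\sC_i$, the kernel and the cokernel of the counit $\sF_i(e_iF)\to F$ lie in $\sC_{i-1}$. The module $\sF_i(e_iF)$ has local projective dimension at most two. Since $\sC_{-1}=0$, induction shows that $F$ lies in the triangulated subcategory generated by the images of $\sF_0,\dots,\sF_i$, and has local projective dimension at most $i+2$. As $\sC_m=\Coh(\YY)$, this proves (3).
\end{proof}

\subsection{Tilting on the resolution}
The tilting sheaf below is produced by the standardization of Dlab and Ringel \cite{DR}, in the form used by Hille and Perling \cite{HP}. An extra argument is needed to see that it is a vector bundle.

\begin{proposition}\label{P:TiltingY}
If $\XX$ is rational, then $\YY$ has a tilting bundle $T$ such that $\Lambda=\End(T)^\circ$ is quasi-hereditary.
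\end{proposition}

\begin{proof}
By Lemma \ref{L:Strata}, each $\kD_i$ has a full strong exceptional sequence of vector bundles. Let $V$ and $W$ be members of the sequences for $\kD_i$ and $\kD_l$, where $i<l$. For any integers $n_i,n_l$, Proposition \ref{P:SOD} and \eqref{E:LocalGlobal} give
$$
\Ext^2\bigl(\sF_iV(n_i),\sF_lW(n_l)\bigr)\cong H^1\bigl(\sExt^1(\sF_iV,\sF_lW)(n_l-n_i)\bigr),
$$
and the higher extension groups vanish. Choose $n_0\ll n_1\ll\dots\ll n_m$ so that all these groups are zero. Twist the $i$-th sequence by $\kO(n_i)$, apply $\sF_i$ and concatenate the results. We obtain a full exceptional sequence $\Theta_1,\dots,\Theta_N$ of sheaves on $\YY$, with $\Ext^p(\Theta_a,\Theta_b)=0$ for all $a,b$ and $p\ge2$.

Put $T_a^{(a)}=\Theta_a$. For $b=a+1,\dots,N$, form successively the universal extensions
$$
0\lar\Theta_b\otimes\Ext^1\bigl(T_a^{(b-1)},\Theta_b\bigr)^*\lar T_a^{(b)}\lar T_a^{(b-1)}\lar0.
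$$
Since $\Ext^1(\Theta_b,\Theta_c)=0$ for $c\le b$, induction gives $\Ext^1(T_a^{(b)},\Theta_c)=0$ for $c\le b$. Let $T_a=T_a^{(N)}$ and $T=\bigoplus_aT_a$. Then
\begin{equation}\label{E:Projective}
\Ext^p(T,\Theta_c)=0\quad\text{for all $c$ and all $p>0$}.
\end{equation}
Hence $\Ext^p(T,T)=0$ for $p>0$. By descending induction, all $\Theta_c$ lie in the thick subcategory generated by $T$. So $T$ is a tilting sheaf.

By \eqref{E:Projective}, the projective $\Lambda$-module $\Hom(T,T_a)$ has a filtration whose factors are, from the top, $\Hom(T,\Theta_a)$ and then powers of $\Hom(T,\Theta_b)$ for $b=a+1,\dots,N$. Moreover, $\Hom(T_b,\Theta_a)$ is $\kk$ for $b=a$ and zero for $b>a$. Therefore the ideals generated by the idempotents of $T_b\oplus\dots\oplus T_N$ form a heredity chain in $\Lambda$.

It remains to prove that $T$ is locally projective. Fix $i$ and consider the right $\kD_i$-module $\kG=\sExt^1_\kB(T,\Delta_i)$. For a vector bundle $V$ over $\kD_i$, we have $\kG\otimes_{\kD_i}V\cong\sExt^1(T,\sF_iV)$. If $V$ belongs to the twisted exceptional sequence, this sheaf has no cohomology, by \eqref{E:LocalGlobal} and \eqref{E:Projective}. Hence the functor $\mathsf{R}\Gamma(\kG\otimes^{\mathsf L}_{\kD_i}-)$ vanishes on all of $D^b\bigl(\Coh(\kD_i)\bigr)$. Evaluating it at $\kD_i(n)$ for $n\gg0$, we get $\kG=0$.

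Now $T$ has local projective dimension at most one, so $\sExt^1(T,-)$ is right exact. A simple $\kB$-module $S$ is locally a quotient of $\Delta_i$, where $i$ is maximal with $e_iS\ne0$. Thus $\sExt^1(T,S)=0$, and $T$ is a vector bundle.
\end{proof}

\begin{theorem}\label{T:Resolution}
For a non-commutative projective curve $\XX=(X,\kA)$, the following conditions are equivalent.
\begin{enumerate}
\item $\XX$ is rational.
\item There is a curve $\YY=(X,\kB)$ of finite global dimension such that $\kA\cong e\kB e$ for an idempotent $e\in\Gamma(X,\kB)$, and $\YY$ has a tilting bundle $T$ with $\Lambda=\End(T)^\circ$ quasi-hereditary.
\item There is an essentially surjective exact functor $D^b(\Lambda\md)\to D^b\bigl(\Coh(\XX)\bigr)$ for some finite dimensional algebra $\Lambda$.
\end{enumerate}
If they hold and $\widetilde\XX$ is any hereditary model of $\XX$, then $\YY$ and $\Lambda$ in \textup{(2)} can be chosen to fit into a diagram \eqref{E:Main}.
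\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) follows from Propositions \ref{P:SOD} and \ref{P:TiltingY}, with $e=e_0$.

Assume (2). The exact functor $F\mapsto eF$ has the fully faithful left adjoint $\kB e\otimes_\kA-$. So it identifies $\Coh(\XX)$ with a Serre quotient of $\Coh(\YY)$. By \cite[Theorem 3.2]{Miyachi}, a Serre quotient functor induces a Verdier localization $\sP$ of the bounded derived categories. Together with the equivalence $\sT$ of Lemma \ref{L:Tilting}, this gives (3).

Assume (3). Then $K_0\bigl(\Coh(\XX)\bigr)$ is finitely generated. Over a small enough affine open subset of $\PP^1$, the quotient of $\kA$ by a nilpotent ideal is $\prod_i\Mat_{n_i}(\kO_{U_i})$, where $U_i$ is a smooth affine curve with function field $K_i$. Restriction and d\'evissage show that $\mathsf{Pic}(U_i)$ is a quotient of $K_0\bigl(\Coh(\XX)\bigr)$. Hence the smooth completion of $U_i$ has a finitely generated Picard group. A non-zero Jacobian has infinitely many torsion points, so $K_i$ is rational. This proves (1).

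Finally, we complete the diagram for the curve $\YY$ constructed above. Put $\sE=\kB e_0\otimes^{\mathsf L}_\kA-$ and $\widetilde\sE=\sF_s\bigl(-\otimes\kO(Z)\bigr)$. We have $\sP\sE\cong\sI$, and $\sE$ is fully faithful by adjunction. The functor $\widetilde\sE$ is fully faithful by Proposition \ref{P:SOD}. The isomorphism of $\kA$-$\kH$-bimodules $e_0\Delta_s\cong\kM_s/\kM_{s+1}=\kH(-Z)$ gives $\sP\widetilde\sE\cong\nu_*$.
\end{proof}

\section{Rigid vector bundles}\label{S:Rigid}

\noindent
For a vector bundle $Q$, let $\kI_Q\subset\kA$ be its trace ideal. For any module $F$, the submodule $\kI_QF$ is the image of the evaluation map $Q\otimes_\kO\sHom(Q,F)\to F$. We have $\kI_QQ=Q$, $\kI_Q^2=\kI_Q$ and $\kI_{Q(n)}=\kI_Q$. We say that $F$ is \emph{$Q$-generated} if it is a quotient of $Q^a$ for some $a$.

\subsection{Universal extensions}

\begin{lemma}\label{L:Vanishing}
Let $P$ and $Q$ be vector bundles such that $\sHom(P,Q)$ is globally generated. If $\Ext^1(Q,F)=0$ and $\Ext^1(P,F/\kI_QF)=0$, then $\Ext^1(P,F)=0$.
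\end{lemma}

\begin{proof}
The composition map $\sHom(P,Q)\otimes_\kO\sHom(Q,F)\to\sHom(P,\kI_QF)$ is surjective, since $P$ is locally projective. So its target is a quotient of a power of $\sHom(Q,F)$. As $H^1$ is right exact, $\Ext^1(P,\kI_QF)=0$, and the claim follows.
\end{proof}

\noindent
The next lemma is a variant of constructions of Bongartz \cite{Bongartz} and Van den Bergh \cite{VdB}.

\begin{lemma}\label{L:Completion}
Let $Q$ be a rigid bundle and $P$ be a vector bundle with $\Ext^1(P,P/\kI_QP)=0$. Then there is a rigid bundle with trace ideal $\kI_P+\kI_Q$ which generates a thick subcategory containing $P$.
\end{lemma}

\begin{proof}
Replacing $Q$ by $Q(n)$ for $n\gg0$, we may assume that $\sHom(P,Q)$ is globally generated and $\Ext^1(P,Q)=0$. Consider the universal extension
$$
0\lar P\lar P'\lar Q\otimes\Ext^1(Q,P)\lar0.
$$
Since $Q$ is rigid, $\Ext^1(Q,P')=0$. The sequence splits locally, so $P'$ is a vector bundle and $P'/\kI_QP'\cong P/\kI_QP$. Lemma \ref{L:Vanishing} gives $\Ext^1(P,P')=0$. Thus $\Ext^1(P\oplus Q,P'\oplus Q)=0$, and $P'\oplus Q$ is the required rigid bundle.
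\end{proof}

\subsection{Lifting modulo a trace ideal}

\begin{proposition}\label{P:Lift}
Let $Q$ be a rigid bundle and $\kI=\kI_Q$. For every vector bundle $\bar P$ over $\kA/\kI$, there is a vector bundle $P$ over $\kA$ with $P/\kI P\cong\bar P$.
\end{proposition}

\begin{proof}
In the first two steps we assume that $\kA_K$ is semisimple. Let $\mathfrak E$ be the class of epimorphisms $E\to\bar P$ of $\kA$-modules whose kernel is $Q$-generated.

\smallskip
\noindent
\emph{Step 1: some member of $\mathfrak E$ factors through all members.} Choose an exact sequence $F_1\xrightarrow{d}F_0\xrightarrow{\pi}\bar P\to0$, where $F_0$ and $F_1$ are sums of twists of $\kA$. We take the twists so negative that $\Ext^1(F_0,Q)=0$ and $\sHom(F_1,Q)$ is globally generated. Let $g\colon F_1\to Q^a$ be given by a basis of $\Hom(F_1,Q)$, and let $E_0$ be the cokernel of $(d,g)\colon F_1\to F_0\oplus Q^a$. The map $(\pi,0)$ induces an epimorphism $p_0\colon E_0\to\bar P$. Its kernel is the image of $Q^a$, so $p_0\in\mathfrak E$.

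Let $E\to\bar P$ be any member of $\mathfrak E$, with kernel $N$. Since $\Ext^1(F_0,N)=0$, the map $\pi$ lifts to $f\colon F_0\to E$, and $fd$ takes values in $N$. Let $M$ be the kernel of the epimorphism $Q\otimes\Hom(Q,N)\to N$. Then $\Ext^1(Q,M)=0$, because $Q$ is rigid. By semisimplicity, $M_K$ is a direct summand of a power of $Q_K$, so $M/\kI M$ has finite length. Lemma \ref{L:Vanishing} yields $\Ext^1(F_1,M)=0$. Therefore $fd$ lifts to $Q\otimes\Hom(Q,N)$, whence $fd=hg$ for some $h\colon Q^a\to N$. The pair $(f,-h)$ induces a map $E_0\to E$ over $\bar P$.

\smallskip
\noindent
\emph{Step 2: a minimal such member is a vector bundle.} We argue as in Wakamatsu's lemma. By Fitting's lemma, $E_0=P\oplus E_1$, where $p_0$ vanishes on $E_1$ and $p=p_0|_P$ is right minimal. This means that every endomorphism of $P$ over $\bar P$ is invertible. The map $p$ still lies in $\mathfrak E$ and factors through all its members. Its kernel $N$ satisfies $N=\kI N\subset\kI P\subset N$, so $P/\kI P\cong\bar P$.

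We show that every extension $0\to S\to E\xrightarrow{q}P\to0$ with $S$ simple splits. Put $N'=q^{-1}(N)$. If $N'$ is $Q$-generated, then $pq\in\mathfrak E$. So $pqt=p$ for some $t\colon P\to E$. Then $qt$ is invertible, and the extension splits.

Suppose that $N'$ is not $Q$-generated. As $\Ext^1(Q,S)=0$, an epimorphism $Q^c\to N$ lifts to $N'$. The image $N''$ of the lift is a proper submodule, so $N'=N''\oplus S$. Then $S$ is not $Q$-generated, which means that $\kI S=0$. The module $E/N''$ is an extension of $\bar P$ by $S$, and it is annihilated by $\kI^2=\kI$. Since $\bar P$ is a vector bundle over $\kA/\kI$, this extension splits. The resulting map $E\to E/N''\to S$ splits the original one. Hence $P$ is a vector bundle.

\smallskip
\noindent
\emph{Step 3: the general case.} Multiply the preimage of $\rad(\kA_K)$ in $\kA$ by a non-zero ideal of $\kO$ annihilating the torsion of $\kA$. The resulting ideal $\kN$ is torsion free, hence nilpotent, and $(\kA/\kN)_K$ is semisimple. The bundle $Q/\kN Q$ is rigid, with trace ideal $(\kI+\kN)/\kN$. By the first two steps, $\bar P/\kN\bar P$ lifts to $\kA/\kN$. Patching this lift with $\bar P$, we get a bundle over $\kA/(\kI\cap\kN)$. It lifts to $\kA$ by Lemma \ref{L:EasyLift}.
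\end{proof}

\subsection{A criterion for the existence of a tilting bundle}
By a \emph{subcurve} of $\XX$ we mean the curve given by a non-zero torsion free quotient algebra $\kA/\kJ$.

\begin{theorem}\label{T:Criterion}
A non-commutative projective curve has a tilting bundle if and only if each of its subcurves has a non-zero rigid bundle.
\end{theorem}

\begin{proof}
Let $T$ be a tilting bundle and $\kJ\ne\kA$. Then $T/\kJ T$ is rigid by \eqref{E:Restriction}. It is non-zero, since the generator $T$ maps onto every simple module.

Conversely, among all rigid bundles, including zero, choose $Q$ with maximal trace ideal $\kI$. Suppose that $\kA/\kI$ does not have finite length, and let $\kJ/\kI$ be its torsion. By assumption, there is a non-zero rigid bundle over $\kA/\kJ$. By Lemma \ref{L:EasyLift} and Proposition \ref{P:Lift}, it has the form $P/\kJ P$ for a vector bundle $P$ over $\kA$. Since $\kJ P/\kI P$ has finite length, \eqref{E:Restriction} gives $\Ext^1(P,P/\kI P)=0$. Moreover, $\kI_P\not\subset\kI$, because $\kI P\ne P$. Now Lemma \ref{L:Completion} contradicts the maximality of $\kI$.

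So $\kA/\kI$ has finite length. Lemma \ref{L:Completion} then applies to $P=\kA\oplus\kA(1)$ and produces a tilting bundle.
\end{proof}

\section{Tilting bundles on non-commutative nodal curves}

\subsection{Nodal curves and their vector bundles}
We recall the construction of \cite[Subsection 4.2]{BD} in the form we need. Let $\tX$ be a smooth projective curve, not necessarily connected, and let $\kH$ be a sheaf of hereditary orders with center $\kO_{\tX}$. Points of $\tX$ are always closed points. For $x\in\tX$, write
$$
\kH_x/\rad(\kH_x)=\prod_{\omega\in\Pi_x}\Mat_{\wt(\omega)}(\kk).
$$
The weights $\wt(\omega)$ are positive, and the sum $\sum_{\omega\in\Pi_x}\wt(\omega)$ depends only on the component containing $x$. A local section of $\kH$ at $x$ has a \emph{value} in $\Mat_{\wt(\omega)}(\kk)$ at each $\omega\in\Pi_x$.

\smallskip
\noindent
Let $\approx$ be a finite symmetric relation on $\bigsqcup_x\Pi_x$ in which each element is related to at most one element. Two distinct related elements are \emph{tied}; they are required to have equal weights. An element $\omega\approx\omega$ is \emph{reflexive}; it comes with a partition of its weight into two positive parts. Reflexive elements do not count as tied. Let $X$ be obtained from $\tX$ by identifying the points under each tied pair. The \emph{nodal curve} $\XX=(X,\kA)$ is given by the sections of $\kH$ whose values agree at tied elements and are block diagonal at reflexive ones. It is rational if and only if all components of $\tX$ are projective lines.

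\smallskip
\noindent
For a vector bundle $E$ over $\kH$ and $\omega\in\Pi_x$, let $E_\omega$ be the multiplicity space of the corresponding simple module in $E_x/\rad(E_x)$. The \emph{rank} of $E$ on the component of $x$ is $\sum_{\omega\in\Pi_x}\dim E_\omega$. We fix an ordering $(\omega,\omega')$ of each tied pair. By Milnor patching, a vector bundle $P$ on $\XX$ amounts to the following data:
\begin{itemize}
\item a vector bundle $E=\kH\otimes_\kA P$ over $\kH$;
\item an isomorphism $\theta_\omega\colon E_\omega\to E_{\omega'}$ for each tied pair $(\omega,\omega')$;
\item a decomposition $E_\omega=E_\omega^+\oplus E_\omega^-$ for each reflexive $\omega$.
\end{itemize}
Local endomorphisms of $P$ are those of $E$ which respect these data. Any family of endomorphisms of the spaces $E_\omega$ lifts locally to $E$. So we have an exact sequence of sheaves on $X$
\begin{equation}\label{E:End}
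0\to\sEnd(P)\to\sEnd(E)\to\bigoplus_{(\omega,\omega')}\End(E_\omega)\oplus\bigoplus_{\omega\approx\omega}\bigoplus_\pm\Hom(E^\pm_\omega,E^\mp_\omega)\to0.
\end{equation}
On global sections, the first component of the last map is
$$
\delta\colon\End(E)\lar\bigoplus_{(\omega,\omega')}\End(E_\omega),\qquad u\mapsto\bigl(u_\omega-\theta_\omega^{-1}u_{\omega'}\theta_\omega\bigr).
$$

\begin{definition}
Let $G_0$ be the set of points $x\in\tX$ such that some element of $\Pi_x$ is not tied. Let $G_{n+1}$ consist of $G_n$ and of all points $x$ with the following property: some element of $\Pi_x$ is tied to an element of a set $\Pi_y$, and all points $z\ne y$ of the component of $y$ lie in $G_n$. A point $x$ is \emph{accessible} if it lies in some $G_n$. The least such $n$ is its \emph{height} $h(x)$.
\end{definition}

\noindent
The complement of $G_0$ is finite, so accessibility is decided in finitely many steps.

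\subsection{From rigid bundles to trees}
The following argument is in the spirit of Ringel's theorem that exceptional quiver representations are tree modules \cite{Ringel}.

\begin{proposition}\label{P:Necessary}
Let $P$ be a rigid bundle on a nodal curve $\XX$. If $E=\kH\otimes_\kA P$ is non-zero on a component of $\tX$, then all points of this component are accessible.
\end{proposition}

\begin{proof}
Consider decompositions $E=\bigoplus_vE^v$ into non-zero bundles, each supported on one component. Call such a decomposition \emph{compatible} if each $\theta_\omega$ maps every non-zero space $E^v_\omega$ onto some $E^w_{\omega'}$. The decomposition by components is compatible. Choose a compatible decomposition with the largest number of summands. Let $\Gamma$ be the graph with vertices $v$, and with one edge $v\to w$ for each equality $\theta_\omega(E^v_\omega)=E^w_{\omega'}\ne0$. Loops and multiple edges are allowed.

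We claim that $\Gamma$ is a forest. Fix an edge $\varepsilon_0$. Put $c_\varepsilon=1$ for $\varepsilon=\varepsilon_0$, and $c_\varepsilon=0$ for all other edges. Since $P$ is rigid, \eqref{E:End} shows that $\delta$ is surjective. So there is $u\in\End(E)$ such that $\delta(u)$ acts as the scalar $c_\varepsilon$ on the space $E^v_\omega$ of each edge $\varepsilon$. By compatibility, $\delta$ commutes with taking block diagonal parts. We may thus assume that $u=\bigoplus_vu^v$. For each edge $\varepsilon\colon v\to w$ we then have
$$
u^v_\omega-\theta_\omega^{-1}u^w_{\omega'}\theta_\omega=c_\varepsilon\cdot\mathrm{id}.
$$
Let $E^{v,\lambda}$ be the generalized eigenspaces of $u^v$. The last equation shows that $\theta_\omega$ maps $E^{v,\lambda}_\omega$ onto $E^{w,\lambda-c_\varepsilon}_{\omega'}$. So the non-zero bundles $E^{v,\lambda}$ form a compatible decomposition. By maximality, each $u^v$ has a single eigenvalue $\lambda_v$. Hence $c_\varepsilon=\lambda_v-\lambda_w$ for every edge $\varepsilon\colon v\to w$. Therefore $\varepsilon_0$ lies on no cycle, which proves the claim.

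Suppose now that the component of some vertex $v$ contains an inaccessible point $x$. Choose $\omega\in\Pi_x$ with $E^v_\omega\ne0$. As $x$ is inaccessible, $\omega$ is tied to an element of some $\Pi_y$, and the component of $y$ contains an inaccessible point $x'\ne y$. This tied pair gives an edge joining $v$ to a vertex $w$ on the component of $y$. Repeat the argument with $w$ and $x'$. Since $x'\ne y$, we leave $w$ along a different edge. Continuing, we get an infinite walk without backtracking in a finite forest, which is impossible.
\end{proof}

\subsection{From trees to rigid bundles}

\begin{proposition}\label{P:Sufficient}
Let $\XX$ be a rational nodal curve such that all points of $\tX$ are accessible. Then $\XX$ has a non-zero rigid bundle.
\end{proposition}

\begin{proof}
For each point $x$, choose $\sigma(x)\in\Pi_x$ as follows. If $h(x)=0$, then $\sigma(x)$ is not tied. Otherwise, $\sigma(x)$ is tied to an element of some $\Pi_y$, where $h(z)<h(x)$ for all points $z\ne y$ of the component of $y$. On each component $C$, choose a point $y_C$ of maximal height. Let $C_0$ be a component for which this height is minimal, and put $h_0=h(y_{C_0})$.

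\smallskip
\noindent
\emph{Step 1: a finite tree.} We build a rooted tree. Each vertex $v$ carries a component $C_v$ and an element $\omega_v(x)\in\Pi_x$ for every $x\in C_v$. The root carries $C_0$ and the elements $\sigma(x)$, and all its points are called \emph{outgoing}. Let $x$ be an outgoing point of a vertex $v$, with $h(x)>0$, and let $\sigma(x)\approx\omega'\in\Pi_y$. For each such $x$ we attach a child $w$ to $v$. Its component is that of $y$, and we put
$$
\omega_w(y)=\omega',\qquad\omega_w(z)=\sigma(z)\quad\text{for }z\ne y.
$$
The outgoing points of $w$ are the points $z\ne y$.

These points satisfy $h(z)<h(x)\le h_0$. So the tree is finite. Since $h(y_{C_w})\ge h_0$, we also see that $y=y_{C_w}$. Consequently, $\omega_v(z)=\sigma(z)$ for every vertex $v$ and all $z\ne y_{C_v}$. For each tied pair $(\omega,\omega')$, the edges of the tree match the vertices carrying $\omega$ bijectively with those carrying $\omega'$.

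\smallskip
\noindent
\emph{Step 2: a vector bundle.} On a component $C$, choose a rank one bundle $L$ over $\kH$ with $L_{\sigma(z)}\ne0$ for all $z\ne y_C$. It is obtained from any rank one bundle by changing finitely many stalks. Taking successive radicals at $y_C$, we get a chain
$$
L=L_1\supset L_2\supset\dots\supset L_l\supset L(-y_C),\qquad l=|\Pi_{y_C}|.
$$
For each $\omega\in\Pi_{y_C}$, exactly one $L_a$ has $(L_a)_\omega\ne0$. Each sheaf $\sHom(L_a,L_b)$ is $\kO_C$ or $\kO_C(-y_C)$.

For a vertex $v$, let $L^v$ be the member of the chain on $C_v$ which corresponds to $\omega_v(y_{C_v})$. Put $E=\bigoplus_vL^v$. Then $H^1\bigl(\sEnd(E)\bigr)=0$. Constant matrices acting on the copies of each $L_a$ show that the map
\begin{equation}\label{E:Onto}
\End(E|_C)\lar\prod_{\omega\in\Pi_{y_C}}\End(E_\omega)
\end{equation}
is surjective for every $C$. By Step 1, $\dim E_\omega=\dim E_{\omega'}$ for each tied pair. Choose arbitrary isomorphisms $\theta_\omega$, and put $E_\omega^-=0$ for reflexive $\omega$. This defines a non-zero vector bundle $P$ on $\XX$.

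\smallskip
\noindent
\emph{Step 3: rigidity.} By \eqref{E:End}, it suffices to prove that $\delta$ is surjective. Let $h'(C)$ be the maximal height of a point $z\ne y_C$ of $C$. Order the components linearly so that $h'$ is non-decreasing.

A tied pair with non-zero spaces comes from an edge of the tree. So it consists of an element $\sigma(x)$, with $x$ on some component $C'$, and an element over some $y_C$. If $x\ne y_{C'}$, then $h'(C)<h(x)\le h'(C')$, so $C$ precedes $C'$. If $x=y_{C'}$, then both elements lie over chosen points. Assign each such pair to the first component $C''$ which it meets. In both cases, its members on $C''$ lie over $y_{C''}$.

We can now solve an equation $\delta(u)=b$ by going through the components from the last to the first. Suppose that $u$ is chosen on all components after $C$. Distinct tied pairs are disjoint. So, by \eqref{E:Onto}, we can choose $u|_C$ to satisfy the equations of all pairs assigned to $C$. Later choices do not affect these equations. Hence $\delta$ is surjective.
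\end{proof}

\begin{theorem}\label{T:Nodal}
A non-commutative projective nodal curve $\XX$ has a tilting bundle if and only if it is rational and all points of $\tX$ are accessible.
\end{theorem}

\begin{proof}
Let $T$ be a tilting bundle. Then $\XX$ is rational, by Lemma \ref{L:Tilting} and Theorem \ref{T:Resolution}. Being a generator, $T$ is non-zero on every component. So all points are accessible by Proposition \ref{P:Necessary}.

Conversely, a subcurve of $\XX$ is given by the image of $\kA$ in $\kH|_J$, where $J$ is a non-empty union of components of $\tX$. It is the nodal curve obtained by restricting the relation $\approx$ to $J$. An element tied to an element outside $J$ is no longer tied on the subcurve. By induction on the height, a point of $J$ which is accessible for $\XX$ is accessible for the subcurve. Hence every subcurve has a non-zero rigid bundle by Proposition \ref{P:Sufficient}, and Theorem \ref{T:Criterion} applies.
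\end{proof}

\section{Tame nodal curves and a wild example}

\subsection{The tame case}
Let $\vec p=\bigl((p_1^+,p_1^-),\dots,(p_r^+,p_r^-)\bigr)$ and $\vec q=(q_1,\dots,q_s)$ consist of positive integers. The curve $\XX(\vec p,\vec q,\approx)$ of \cite{BD} is a nodal curve for which $\tX$ consists of $r+s$ projective lines of two kinds.
\begin{itemize}
\item The $i$-th line of the first kind has two marked points $o^\pm$, with $|\Pi_{o^\pm}|=p_i^\pm$.
\item The $j$-th line of the second kind has three marked points $o,o^\pm$, with $|\Pi_o|=q_j$ and $|\Pi_{o^\pm}|=2$.
\end{itemize}
All other sets $\Pi_x$ have one element. The relation $\approx$ involves only the set $\Xi$ of elements over the points $o^\pm$ of the lines of the first kind and over the points $o$ of the lines of the second kind. The admissibility condition of \cite{BD} is the existence of weights as in the previous section. The datum is \emph{closed} if $s=0$ and all elements of $\Xi$ are tied.

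\begin{theorem}\label{T:Tame}
Let $(\vec p,\vec q,\approx)$ be an admissible datum such that $\XX=\XX(\vec p,\vec q,\approx)$ is connected. Then the following conditions are equivalent.
\begin{enumerate}
\item $\XX$ has a tilting bundle.
\item $D^b\bigl(\Coh(\XX)\bigr)\simeq D^b(\Lambda\md)$ for some finite dimensional algebra $\Lambda$.
\item The datum is not closed.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Lemma \ref{L:Tilting}.

\smallskip
\noindent
(2)$\Rightarrow$(3). Suppose that the datum is closed. Let $P$ be a vector bundle, $E=\kH\otimes_\kA P$ and $d_\omega=\dim E_\omega$. Let $\rho$ be the rank of $E$ on a component $C$. For a rank one bundle $L$ over $\kH|_C$, the sheaf $V=\sHom(L,E|_C)$ is locally free of rank $\rho$ over $\kO_C$. The subsheaf $\sEnd(E|_C)\subset\sEnd_{\kO_C}(V)$ consists of the endomorphisms preserving a flag in the fiber at each of the points $o^\pm$. The steps of these flags have dimensions $d_\omega$. Hence
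$$
\chi\bigl(\sEnd(E|_C)\bigr)=\rho^2-\sum_{x=o^\pm}\frac12\Bigl(\rho^2-\sum_{\omega\in\Pi_x}d_\omega^2\Bigr)=\frac12\sum_{x=o^\pm}\sum_{\omega\in\Pi_x}d_\omega^2.
$$
Summing over $C$, we get $\chi\bigl(\sEnd(E)\bigr)=\frac12\sum_{\omega\in\Xi}d_\omega^2$. This is also the dimension of the last term of \eqref{E:End}. So the Euler form satisfies $\chi(P,P)=0$ for every vector bundle $P$. Applying this to direct sums gives $\chi(P,P')+\chi(P',P)=0$. It follows that $\chi(T,T)=0$ for every perfect complex $T$. But by Lemma \ref{L:Tilting}, condition (2) provides a perfect complex $T$ with $\chi(T,T)=\dim\End(T)>0$.

\smallskip
\noindent
(3)$\Rightarrow$(1). Let $\Sigma$ consist of the points $o^+,o^-$ on each line of the first kind and the points $o,o^+$ on each line of the second kind. Let $x\mapsto\bar x$ exchange the two points of $\Sigma$ on each line. All tied elements lie over $\Sigma$, so the set $B$ of inaccessible points is contained in $\Sigma$.

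Every element over $B$ is tied to an element over some $y\in\Sigma$, and the component of $y$ has an inaccessible point other than $y$. This point must be $\bar y$. Hence $\approx$ defines a weight-preserving injection
$$
\bigsqcup_{x\in B}\Pi_x\lar\bigsqcup_{x\in B}\Pi_{\bar x}.
$$
The sets $\Pi_x$ and $\Pi_{\bar x}$ have the same total weight, and all weights are positive. So this injection is bijective. Thus every element over $B\cup\bar B$ is tied to another element over $B\cup\bar B$. Therefore the components meeting $B$ are of the first kind, and they are not glued to any other component.

If $B$ were non-empty, connectedness would force the datum to be closed. So all points are accessible, and Theorem \ref{T:Nodal} gives a tilting bundle.
\end{proof}

\begin{remark}
Suppose that the conditions of Theorem \ref{T:Tame} hold, that $\vec q$ is void and that there are no reflexive elements. By \cite{BD}, the category $\Perf(\XX)$ embeds into the derived category of a gentle algebra. Schr\"oer and Zimmermann \cite{SZ} proved that an object $T$ of such a category with $\Hom(T,T[1])=0$ has a gentle endomorphism algebra, up to Morita equivalence. So $\XX$ is itself derived equivalent to a gentle algebra.
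\end{remark}

\begin{example}
By \cite[Subsection 6.2]{BD}, the category $\Coh^G(E)$ from the introduction corresponds to the datum with $\vec p$ void, $\vec q=(1)$ and one reflexive element. This datum is not closed. Hence $\Coh^G(E)$ has a tilting bundle. In contrast, the datum of the nodal cubic $E$ itself is closed.
\end{example}

\subsection{A tilting complex without a tilting bundle}
Conditions (1) and (2) of Theorem \ref{T:Tame} are not equivalent for general nodal curves.

\begin{example}\label{Ex:Wild}
Take three points $x,y,z\in\PP^1$. Let $\XX'=(X,\kA')$ be the nodal curve with
$$
\Pi_x=\{\alpha,\varphi,\beta\},\quad\Pi_y=\{\alpha',\psi\},\quad\Pi_z=\{\beta',\xi\},\qquad\alpha\approx\alpha',\quad\beta\approx\beta',
$$
where $\psi,\xi$ have weight two and the other five elements have weight one. All points lie in $G_0$, so $\XX'$ has a tilting bundle.

Let $A\subset H$ be the completed stalks of $\kA'\subset\kH$ at the singular point. Let $Q_\omega$ be the indecomposable projective $H$-modules, and let $t$ be a local parameter at $x$. We label $\Pi_x$ so that the radical series of $Q_\alpha$ starts with $Q_\alpha\supset Q_\varphi\supset Q_\beta\supset tQ_\alpha$. The indecomposable projective $A$-modules are $Q_\varphi,Q_\psi,Q_\xi$ and the fiber products $P_\alpha\subset Q_\alpha\oplus Q_{\alpha'}$ and $P_\beta\subset Q_\beta\oplus Q_{\beta'}$ over the simple tops. There is an exact sequence
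$$
0\lar Q_\varphi\lar P_\alpha\lar Q_{\alpha'}\lar0.
$$
A map from $Q_\varphi$ to $P_\alpha$ or to $P_\beta$ is the multiplication by a power series in $t$, without constant term in the second case. Each such map extends to $P_\alpha$. There are no non-zero maps from $Q_\varphi$ to $Q_{\alpha'}$, $Q_\psi$ or $Q_\xi$. Therefore the module
$$
M=P_\alpha\oplus P_\beta^2\oplus Q_{\alpha'}\oplus Q_\psi\oplus Q_\xi
$$
has projective dimension one and no self-extensions, and it generates $\Perf(A)$. So it is a tilting module.

Like $A$, the module $M$ has rank three on each branch. Hence it is the completed stalk of a coherent $\kA'$-module $\kM$ which equals $\kA'$ away from the singular point. Since $\kM$ is locally a tilting module, $\mathsf{R}\sHom(\kM,-)$ is a derived equivalence between $\XX'$ and $\XX=\bigl(X,\sEnd(\kM)^\circ\bigr)$. Thus $\XX$ has a tilting complex.

The endomorphisms of $M$ are the endomorphisms of
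$$
HM=(Q_\alpha\oplus Q_\beta^2)\oplus(Q_{\alpha'}^2\oplus Q_\psi)\oplus(Q_{\beta'}^2\oplus Q_\xi)
$$
which satisfy two conditions. First, their values at $\beta$ and $\beta'$ agree. Second, their value at $\alpha'$, which is a $(2\times2)$-matrix, preserves a fixed line and induces the value at $\alpha$ on the quotient. Preserving the line defines a smaller hereditary order at $y$, so $\XX$ is a nodal curve. For this curve $\Pi_x=\{\alpha,\beta\}$, and these two elements are tied to elements over $y$ and $z$. Hence $x$ is not accessible. By Theorem \ref{T:Nodal}, $\XX$ has no tilting bundle.
\end{example}

\begin{thebibliography}{99}

\bibitem{Auslander} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, 1971.

\bibitem{Bongartz} K.~Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. \textbf{903}, Springer, 1981.

\bibitem{Burban} I.~Burban, \emph{Derived categories of coherent sheaves on rational singular curves}, Fields Inst. Commun. \textbf{40} (2004), 173--188.

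\bibitem{BD11} I.~Burban, Yu.~Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. \textbf{351} (2011), arXiv:0905.1231.

\bibitem{BD} I.~Burban, Yu.~Drozd, \emph{Non-commutative nodal curves and derived tame algebras}, arXiv:1805.05174.

\bibitem{BDG1} I.~Burban, Yu.~Drozd, V.~Gavran, \emph{Singular curves and quasi-hereditary algebras}, Int. Math. Res. Not. (2017), arXiv:1503.04565.

\bibitem{BDG2} I.~Burban, Yu.~Drozd, V.~Gavran, \emph{Minors and resolutions of non-commutative schemes}, Eur. J. Math. \textbf{3} (2017), arXiv:1501.06023.

\bibitem{DR} V.~Dlab, C.~M.~Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. \textbf{168}, 1992.

\bibitem{GL} W.~Geigle, H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. \textbf{1273}, Springer, 1987.

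\bibitem{HP} L.~Hille, M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014), arXiv:1110.5843.

\bibitem{Iyama} O.~Iyama, \emph{Finiteness of representation dimension}, Proc. Amer. Math. Soc. \textbf{131} (2003).

\bibitem{KPS} M.~Kalck, N.~Pavic, E.~Shinder, \emph{Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory}, arXiv:1910.09531.

\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem{KL} A.~Kuznetsov, V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), arXiv:1212.6170.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic K-theory}, Ann. of Math. Stud. \textbf{72}, Princeton, 1971.

\bibitem{Miyachi} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra \textbf{141} (1991).

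\bibitem{Reiner} I.~Reiner, \emph{Maximal orders}, Academic Press, 1975.

\bibitem{Ringel} C.~M.~Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. \textbf{275/276} (1998).

\bibitem{SZ} J.~Schr\"oer, A.~Zimmermann, \emph{Stable endomorphism algebras of modules over special biserial algebras}, Math. Z. \textbf{244} (2003).

\bibitem{Tomonaga} R.~Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.

\bibitem{VdB} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004).

\bibitem{Wei} Z.~Wei, \emph{The full exceptional collections of categorical resolutions of curves}, arXiv:1506.02991.

\end{thebibliography}

\end{document}
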